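\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xal}[1][p]{x_\alpha^{(#1)}}

\title{Graph powers, differences, prefixes and suffixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An independent set in the $k$-th $p$-power of $K_n$ is a code of length
$k$ over $n$ letters whose distances are all divisible by $p$. Alon and
Lubetzky proved that the largest such codes have growth rate at most
$2^{H(1/p)}(n-1)^{1/p}$. For $p=2$ this is within a factor of $2$ of the
value $\sqrt n$, which they had conjectured for $n\geq4$. We prove their
theorem for all $n$ and $p$ by a short induction, which needs neither a
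space of multivariate polynomials nor an estimate of a binomial sum. For
$p=2$ we dispense with linear algebra altogether: reading the code once
from each end shows that it has at most $\max\{n,4\}^{k/2}$ words. This
removes the factor of $2$ and proves the conjecture.
\end{abstract}

\section{Introduction}\label{sec::intro}

Two words of length $k$ over the vertex set of a graph $G$ are joined in
the Xor power $G^{\oplus k}$ when their letters form an edge of $G$ in an
odd number of positions. Thus the independent sets of $K_n^{\oplus k}$ are
the codes in $[n]^k$ all of whose Hamming distances are even. Alon and
Lubetzky \cite{Xor} introduced the growth rate
$x_\alpha(G)=\lim_k\alpha(G^{\oplus k})^{1/k}$, showed by an eigenvalue
argument that it equals $2$ for $K_2$, $K_3$ and $K_4$, and conjectured
that $x_\alpha(K_n)=\sqrt n$ for all $n\geq4$. They returned to the
problem in \cite{AL}, with an arbitrary modulus in place of $2$.

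\begin{definition}
For $u,v\in V(G)^k$, let $e(u,v)$ be the number of indices $i$ with
$u_iv_i\in E(G)$. For an integer $p\geq2$, the $k$-th $p$-power
$G^{k_{(p)}}$ has vertex set $V(G)^k$, and its edges are the pairs $uv$
with $p\nmid e(u,v)$.
\end{definition}

A product of independent sets of two $p$-powers of $G$ is again
independent, so Fekete's lemma allows us to define
\begin{equation}\label{eq-sup}
\xal(G)=\lim_{k\to\infty}\alpha(G^{k_{(p)}})^{1/k}
       =\sup_k\alpha(G^{k_{(p)}})^{1/k}~.
\end{equation}
The main theorem of \cite{AL} (Theorem 2.2 there) asserts that
$$\xal(K_n)\leq 2^{H(1/p)}(n-1)^{1/p}~,$$
where $H(t)=-t\log_2t-(1-t)\log_2(1-t)$. Its principal consequence is the
estimate $x_\alpha(K_n)\leq2\sqrt{n-1}$.

The proof in \cite{AL} goes through a case of Delsarte's inequality
\cite{Delsarte}: a code in $[n]^k$ with $s$ nonzero distances has at most
$\sum_{r\leq s}\binom kr(n-1)^r$ words. The shortest arguments we know for
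this inequality are those of Delsarte and of Babai, Snevily and Wilson
\cite{BSW}. One takes a polynomial vanishing at the distances, expands
the resulting functions in characters or in reduced monomials, and counts
the terms that can occur. The theorem then follows from the entropy
estimate for binomial sums.

In Section \ref{sec::general} we prove the whole theorem, for all $n$ and
$p$. We keep Delsarte's polynomial, and replace the expansion, the count
and the entropy estimate by a single induction. Its only ingredient is
that subtracting two translates of a polynomial in one variable lowers
the degree.

Section \ref{sec::counting} treats the Xor power by a different method,
which uses only the distances among three words and the inequality of
arithmetic and geometric means. It gives the exact value:
$$x_\alpha(K_n)=\max\{2,\sqrt n\}\quad\mbox{for all }n\geq2~.$$
To our knowledge this was open for every $n\geq5$. The same lines show that
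$\alpha(K_3^{k_{(3)}})=3^{k/2}$ when $4\mid k$, which was obtained in
\cite{AL} from the bounds of Delsarte and Hoffman. The closest earlier
argument we know is Dewan's combinatorial proof of the Eventown theorem
\cite{Dewan}, which finds two disjoint sets of coordinates, each of which
determines the members of the family. Here the role of these two sets is
played by weights on the coordinates, which vary from word to word. Codes
whose distances lie in $\{2,4\}$, and hence even-distance codes of length
at most $5$, are treated exactly by Wang \cite{Wang}.

Finally, Section \ref{sec::ramsey} shows that the induction of Section
\ref{sec::general} also gives the bounds behind the Ramsey constructions
of \cite{AL}. No result of the papers mentioned above is used in the
proofs.

\section{Bounds on $x_\alpha^{(p)}$ by taking differences}
\label{sec::general}

This section proves the following theorem, in which $p$ need not be prime.

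\begin{theorem}[Alon and Lubetzky \cite{AL}]\label{thm-main}
For all integers $n,p\geq2$,
$$n^{1/p}\leq\xal(K_n)\leq2^{H(1/p)}(n-1)^{1/p}~,$$
and so $\xal(K_n)=\Theta(n^{1/p})$. If $p$ is a prime power, then
$$p^{2/(p+1)}\leq\xal(K_p)\leq(\mathrm{e}p^2)^{1/p}~.$$
\end{theorem}

Fix $n$ and a field $\mathbb F$. For $k,s\geq0$, let $W_{k,s}$ be the
linear span of all functions on $[n]^k$ of the form
\begin{equation}\label{eq-form}
f(x)=P\big(g_1(x_1)+\dots+g_k(x_k)\big)~,
\end{equation}
where $P\in\mathbb F[t]$ has degree at most $s$ and the maps
$g_i:[n]\to\mathbb F$ are arbitrary.

\begin{lemma}\label{lem-dim}
For every real $\lambda\geq1$ we have
$\dim W_{k,s}\leq\lambda^s\left(1+\frac{n-1}{\lambda}\right)^k$.
\end{lemma}

\begin{proof}
If $k=0$ or $s=0$, the functions are constant and the dimension is $1$.
Otherwise, let $f_a$ be the function obtained from $f$ by setting $x_k=a$,
and consider the injective linear map
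$$f\mapsto(f_1,\,f_2-f_1,\,\ldots,\,f_n-f_1)~.$$
If $f$ is as in \eqref{eq-form}, then $f_1\in W_{k-1,s}$. Moreover
$f_a-f_1\in W_{k-1,s-1}$, since $P(t+g_k(a))-P(t+g_k(1))$ has degree at
most $s-1$. Hence
\begin{equation}\label{eq-rec}
\dim W_{k,s}\leq\dim W_{k-1,s}+(n-1)\dim W_{k-1,s-1}~.
\end{equation}
The claimed bound satisfies this recursion with equality, so it follows by
induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $I$ be an independent set of $K_n^{k_{(p)}}$, and write $d$ for the
Hamming distance. Take $\mathbb F=\mathbb R$, $s=\lfloor k/p\rfloor$ and
\begin{equation}\label{eq-poly}
P(t)=(t-p)(t-2p)\cdots(t-sp)~,
\end{equation}
with $P=1$ if $s=0$. For $u\in I$, the function $x\mapsto P(d(u,x))$ has
the form \eqref{eq-form}, and $u$ is the only point of $I$ at which it is
nonzero. These functions are therefore linearly independent, and Lemma
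\ref{lem-dim} with $\lambda=(p-1)(n-1)$ gives
$$|I|^{1/k}\leq\frac{p}{p-1}\big((p-1)(n-1)\big)^{1/p}
  =2^{H(1/p)}(n-1)^{1/p}~.$$
For $n=p$, the $p$-th power of this bound is
$(1+\frac1{p-1})^{p-1}p(p-1)<\mathrm{e}p^2$.

The lower bounds follow from \eqref{eq-sup} and two constructions taken
from \cite{Xor,AL}. First, the $n$ constant words of length $p$ have
mutual distance $p$. Second, if $p$ is a prime power, associate with each
$(a,b)\in GF(p)^2$ the word of length $p+1$ consisting of $a$ and the
values $at+b$ for $t\in GF(p)$. This word depends linearly on $(a,b)$, and
has exactly one zero entry when $(a,b)\neq(0,0)$. We thus get $p^2$ words
of mutual distance $p$.
\end{proof}

\begin{remark}
This is still a dimension argument, and the use of \eqref{eq-poly} is the
same as in \cite{Delsarte,BSW,AL}. The saving lies in Lemma \ref{lem-dim},
which reaches the exponential bound without describing a basis. Splitting
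on one coordinate to get a Pascal-type recursion is familiar from the
Sauer--Shelah lemma \cite{Sauer} and, for restricted intersections, from
the work of Sgall \cite{Sgall}. The parameter $\lambda$ plays its usual
role from Chernoff's bound.
\end{remark}

\section{Exact values by reading a code from both ends}
\label{sec::counting}

We now give a counting proof of the case $p=2$ of Theorem \ref{thm-main}.
It is independent of Lemma \ref{lem-dim}, and its conclusion is stronger,
as $\max\{2,\sqrt n\}\leq2\sqrt{n-1}$ with equality only for $n=2$.

\begin{theorem}\label{thm-count}
For all $n\geq2$ and $k\geq1$,
$$\alpha(K_n^{\oplus k})\leq\max\{n,4\}^{k/2}~,\qquad\mbox{and}\qquad
\alpha(K_n^{k_{(p)}})\leq n^{k/2}~\mbox{ for all }p\geq3~.$$
\end{theorem}

The binary words of even weight form an independent set of size $2^{k-1}$
in $K_n^{\oplus k}$. Products of the constructions in Section
\ref{sec::general} give $n^{k/2}$ words for $p=2$ and even $k$, and
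$3^{k/2}$ words for $n=p=3$ and $4\mid k$. We therefore obtain the
following corollary, which includes the conjecture of \cite{Xor}.

\begin{corollary}
For every $n\geq2$ we have $x_\alpha(K_n)=\max\{2,\sqrt n\}$. Furthermore,
$\alpha(K_n^{\oplus k})=n^{k/2}$ when $n\geq4$ and $k$ is even, and
$\alpha(K_3^{k_{(3)}})=3^{k/2}$ when $4\mid k$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm-count}]
Put $m=\max\{n,4\}$ if $p=2$, and $m=n$ otherwise. Let $I$ be a nonempty
independent set of $K_n^{k_{(p)}}$. For $u\in I$ and $i\in[k]$, define
\begin{align*}
A_i(u)&=\{v_i~:~v\in I,~v_j=u_j\mbox{ for all }j<i\}~,\\
B_i(u)&=\{w_i~:~w\in I,~w_j=u_j\mbox{ for all }j>i\}~.
\end{align*}
Both sets contain $u_i$, and we claim that
\begin{equation}\label{eq-local}
|A_i(u)|\,|B_i(u)|\leq m~.
\end{equation}
This is clear if either set is $\{u_i\}$. Otherwise, take any
$a\in A_i(u)\setminus\{u_i\}$ and $b\in B_i(u)\setminus\{u_i\}$, coming
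from words $v$ and $w$ respectively. At each position $j\neq i$, one of
$v_j,w_j$ equals $u_j$, so that position contributes nothing to
$d(u,v)+d(u,w)-d(v,w)$. Only position $i$ remains, and
$$d(u,v)+d(u,w)-d(v,w)=
\begin{cases}2&\mbox{if }a=b~,\\ 1&\mbox{if }a\neq b~.\end{cases}$$
The left side is divisible by $p$, which forces $p=2$ and $a=b$. As $a$
and $b$ were arbitrary, both sets have exactly two elements, and
\eqref{eq-local} follows.

Now write down a random word of $I$ from left to right, choosing each
letter uniformly among those that keep the string a prefix of a word of
$I$. The outcome is $u$ with probability $\mu(u)=\prod_i|A_i(u)|^{-1}$.
Doing the same with suffixes, from right to left, produces $u$ with
probability $\nu(u)=\prod_i|B_i(u)|^{-1}$. By \eqref{eq-local},
$$1=\sum_{u\in I}\frac{\mu(u)+\nu(u)}2
   \geq\sum_{u\in I}\sqrt{\mu(u)\nu(u)}\geq|I|\,m^{-k/2}~,$$
that is, $|I|\leq m^{k/2}$.
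\end{proof}

\begin{remark}
Counting the leaves of a tree by a random descent is a classical device
(see Knuth \cite{Knuth}), and comparing the past and the future of a
coordinate is standard in the trellis theory of linear codes (see Forney
\cite{Forney}). Linearity is not needed here because the prefix and the
suffix are taken from the same word $u$, which is what makes the three
distances cancel.
\end{remark}

\section{Homogeneous sets in $p$-powers of any graph}\label{sec::ramsey}

The Ramsey constructions of \cite{AL} rest on Theorem 5.1 of that paper.
It is proved there by building two vector representations of $G$ and
applying a lemma on the rank of an entrywise polynomial of a matrix. Since
the maps $g_i$ in \eqref{eq-form} are arbitrary, recursion \eqref{eq-rec}
applies directly.

\begin{theorem}\label{thm-ramsey}
Let $G$ have $n$ vertices, let $p$ be a prime, and set
$s=\lfloor k/p\rfloor$. Let $I$ be independent both in $G^{k_{(p)}}$ and
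in the $k$-th strong power of $\overline G$; that is, let $e(u,v)$ be a
positive multiple of $p$ for all distinct $u,v\in I$. Then
$$\omega(G^{k_{(p)}})\leq\binom{k(n-1)+p-1}{p-1}~,\qquad
|I|\leq\binom{k(n-1)+s}{s}~.$$
\end{theorem}

The bounds of \cite{AL} have $kn$ in place of $k(n-1)$, or $k(n-1)+1$ when
$G$ is regular, so all of them follow.

\begin{proof}
Identify $V(G)$ with $[n]$. By \eqref{eq-rec} and Pascal's rule, over any
field and for all $\ell\geq0$,
$$\dim W_{k,\ell}\leq\sum_{r=0}^{\ell}\binom kr(n-1)^r
\leq\binom{k(n-1)+\ell}{\ell}~.$$
For the second inequality, note that the sum counts the subsets of
$[k]\times[n-1]$ of size at most $\ell$ with distinct first coordinates,
whereas the binomial coefficient counts all multisets of size at most
$\ell$ from that set.

Let $S$ be a clique and let $u\in S$. Over $GF(p)$, the function
$x\mapsto1-e(u,x)^{p-1}$ belongs to $W_{k,p-1}$, and $u$ is the only point
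of $S$ at which it is nonzero. Hence $|S|\leq\dim W_{k,p-1}$. In the same
way, the real functions $x\mapsto P(e(u,x))$ for $u\in I$, with $P$ as in
\eqref{eq-poly}, show that $|I|\leq\dim W_{k,s}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Xor} N. Alon and E. Lubetzky, Codes and Xor graph products,
Combinatorica 27 (2007), 13--33.

\bibitem{AL} N. Alon and E. Lubetzky, Graph powers, Delsarte, Hoffman,
Ramsey and Shannon, SIAM J. Discrete Math. 21 (2007), 329--348;
arXiv:math/0608013.

\bibitem{BSW} L. Babai, H. Snevily and R. M. Wilson, A new proof of
several inequalities on codes and sets, J. Combin. Theory Ser. A 71
(1995), 146--153.

\bibitem{Delsarte} P. Delsarte, Four fundamental parameters of a code and
their combinatorial significance, Information and Control 23 (1973),
407--438.

\bibitem{Dewan} A. Dewan, A short combinatorial proof of the Eventown
theorem, arXiv:2612.16887.

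\bibitem{Forney} G. D. Forney, Jr., Dimension/length profiles and trellis
complexity of linear block codes, IEEE Trans. Inform. Theory 40 (1994),
1741--1752.

\bibitem{Knuth} D. E. Knuth, Estimating the efficiency of backtrack
programs, Math. Comp. 29 (1975), 121--136.

\bibitem{Sauer} N. Sauer, On the density of families of sets, J. Combin.
Theory Ser. A 13 (1972), 145--147.

\bibitem{Sgall} J. Sgall, Bounds on pairs of families with restricted
intersections, Combinatorica 19 (1999), 555--566.

\bibitem{Wang} K. Wang, Maximum $q$-ary codes with distances two and four,
arXiv:2612.44334.

\end{thebibliography}

\end{document}
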